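\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fW}{\mathfrak{W}}

\begin{document}

\title{Zeros off the critical line of Weng's zeta functions for $(G,P)/F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the zeros off the critical line of the completed Weng zeta function
for all but finitely many triples consisting of a number field $F$, a split
simple group $G$ and a maximal parabolic subgroup $P$. With finitely many
exceptions, Weng's Riemann hypothesis holds if and only if $G/P$ is a
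projective space.
\end{abstract}
\maketitle

\section{Introduction}

By taking residues of the truncated period of an Eisenstein series, Weng
\cite{W1} attached a zeta function of one variable to a split group $G$ and a
maximal parabolic subgroup $P$. For $\mathrm{SL}(n)$ and the parabolic subgroup
of type $(n-1,1)$, one recovers his rank $n$ zeta function, an integral over
semistable lattices. Weng conjectured a functional equation and a Riemann
hypothesis for every pair $(G,P)$. Komori \cite{Ko} proved the functional
equation for all pairs over $\mathbb{Q}$ and determined its center.

The Riemann hypothesis over $\mathbb{Q}$ was verified for $\mathrm{SL}(n)$ with
$n\le5$, for $\mathrm{Sp}(4)$ and for $G_2$ \cite{LS,S1,S2,SW,Ki}. For a general
pair, Ki, Komori and Suzuki \cite{KKS} proved that all but finitely many zeros
are simple and on the critical line. They assumed a volume hypothesis, which is
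treated in Weng's book \cite{W2}. These results do not say how many zeros lie
off the line.

In this paper we determine that number, uniformly in the group and in the
field. Let $\ell$ be the number of nonconstant zeta factors used to normalize
the period. Multiplication by an explicit polynomial of degree $2\ell$ makes
Weng's zeta function entire and preserves its functional equation. We show that,
with finitely many exceptions, this entire function has exactly $2(\ell-1)$
zeros off the critical line, and that its other zeros are simple
(Theorem \ref{thm:count}). If $\ell\ge2$, then not all of these $2(\ell-1)$ zeros
come from the polynomial. This classifies the pairs satisfying the Riemann
hypothesis, in all Dynkin types (Theorem \ref{thm:class}). Both theorems are
unconditional. When the truncation parameter is a large multiple of the Weyl
covector, they hold without exceptions.

Several ingredients come from earlier work. The residue formula and the
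involution on the Weyl group are due to Komori \cite{Ko}. The decomposition of
the zeta function as $E(u)\pm E(-u)$, and the role of the semistable volume in
its leading term, appear in \cite{Ki,KKS}. Hegde \cite{He} described the poles
of degenerate Eisenstein series by the $\mathfrak{sl}_2$-strings that we use.
Comparing two parabolic subgroups through a Weyl-invariant normalization is the
usual method for Siegel--Weil identities; see \cite{HS}. The new points are an
estimate of the period that is uniform in $(F,G,P)$, and a nonvanishing theorem
at a subregular weight.

Section \ref{sec:results} contains the definitions and the statements, and
Section \ref{sec:example} illustrates them for $\mathrm{Sp}(4)$.
Section \ref{sec:prelim} collects lemmas on roots, on the Dedekind zeta function
and on volumes. The two theorems are proved in Sections \ref{sec:count} and
\ref{sec:class}.

\section{Weng's zeta functions and their zeros}\label{sec:results}

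Let $F$ be a number field of degree $d$, with $r_1$ real and $r_2$ complex
places. Let $D$ be the absolute value of its discriminant, and put
\[
\xi(z)=D^{z/2}\bigl(\pi^{-z/2}\Gamma(z/2)\bigr)^{r_1}
\bigl((2\pi)^{-z}\Gamma(z)\bigr)^{r_2}\zeta_F(z).
\]

Let $G$ be a split simple group of rank $r$ over $F$, taken up to isogeny. We
work throughout with its system $R$ of \emph{coroots}, and call the elements of
$R$ roots. Let $\Delta=\{\alpha_1,\dots,\alpha_r\}$ be a fundamental system,
numbered as in Bourbaki, let $R_\pm$ be the positive and negative roots, and let
$W$ be the Weyl group. Put $R_w=R_+\cap w^{-1}R_-$ and
$\rho^\vee=\frac12\sum_{\alpha\in R_+}\alpha$. Weights are linear forms on the
span of $R$. Thus the fundamental weights satisfy
$\lambda_i(\alpha_j)=\delta_{ij}$, the weight $\rho=\sum\lambda_i$ satisfies
$\rho(\alpha)=\Ht\alpha$, and the $\alpha^\vee(\beta)$ are the Cartan integers.
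For $J\subset\Delta$, let $R_J$ be the subsystem generated by $J$, let $w_J$ be
the longest element of its Weyl group, and put
$\rho_J=\frac12\sum_{\alpha\in R_{J+}}\alpha^\vee$. We write $w_0=w_\Delta$.

Let $P$ correspond to $\alpha_p$. For $J=\Delta_p=\Delta\setminus\{\alpha_p\}$ we
write $R_p$, $w_p$, $\rho_p$. Define $c_p$ by $\rho=\rho_p+\frac12c_p\lambda_p$.
We use the two variables $s$ and $u=s+c_p/2$, so that
$\rho+s\lambda_p=\rho_p+u\lambda_p$.

\begin{definition}[{\cite{W1,Ko,W2}}]
The period of $G$ over $F$ is
\[
\omega^G_F(\lambda;T)=\sum_{w\in W}e^{(w\lambda-\rho)(T)}
\prod_{\alpha\in\Delta}\frac1{w\lambda(\alpha)-1}
\prod_{\alpha\in R_w}\frac{\xi(\lambda(\alpha))}{\xi(\lambda(\alpha)+1)}.
\]
Its iterated residue along the hyperplanes $\lambda(\beta)=1$,
$\beta\in\Delta_p$, taken at $\lambda=\rho+s\lambda_p$, is denoted by
$\omega_F^{G/P}(s;T)$. Weng's zeta function $\xi^{G/P}_{F;o}(s;T)$ is the product
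of $\omega_F^{G/P}(s;T)$ and the smallest product of factors $\xi(ks+h)$ that
clears all values of $\xi$ from the denominators.
\end{definition}

We take $T=\tau\rho^\vee$ with $\tau\ge0$. The critical line is $\Re u=0$.
Weng's Riemann hypothesis asserts that, for $\tau=0$, all zeros lie on this line.

Let $\fg$ be the complex simple Lie algebra with root system $R$ and root
vectors $e_\alpha$. For $\alpha\in R$ put
\[
k_\alpha=\lambda_p(\alpha),\qquad m_\alpha=\rho_p(\alpha),\qquad
x_\alpha=k_\alpha u+m_\alpha .
\]
The degree $k_\alpha$ defines a grading $\fg=\bigoplus\fg(k)$. The elements
$e=\sum_{\beta\in\Delta_p}e_\beta$ and $2\rho_p$ belong to an
$\mathfrak{sl}_2$-triple in $\fg(0)$. Under this triple,
\[
\fn=\bigoplus_{k\ge1}\fg(k)=\bigoplus_{i=1}^{\ell}V_i,\qquad
V_i\subset\fg(k_i),\qquad \dim V_i=2m_i+1,
\]
with irreducible summands $V_i$, which we call strings. We take $V_1$ to be the
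string generated by $e_{\alpha_p}$, and put
\[
u_i=\frac{m_i+1}{k_i},\qquad
b(u)=\prod_{i=1}^\ell\bigl(k_i^2u^2-(m_i+1)^2\bigr).
\]
The least height occurring in $V_i$ is $k_ic_p/2-m_i$. Hence $u_1=c_p/2$, and
$u_i<u_1$ for $i\ge2$.

\begin{prop}\label{prop:entire}
Up to a nonzero constant,
\[
\xi^{G/P}_{F;o}(s;T)=\omega_F^{G/P}(s;T)\prod_{i=1}^\ell\xi(k_iu+m_i+1).
\]
The function $b(u)\,\xi^{G/P}_{F;o}(s;T)$ is an even entire function of $u$.
\end{prop}

Over $\mathbb{Q}$, the evenness is Komori's functional equation, and the
normalizing factor is that of \cite{Ko,KKS}. We call
$b(u)\,\xi^{G/P}_{F;o}(s;T)$ the \emph{completed} zeta function. Zeros and poles
are counted with multiplicity.

\begin{theorem}[Number of zeros off the line]\label{thm:count}
There is an absolute constant $C_0$ such that the following hold whenever
$r+D+\tau\ge C_0$.
\begin{enumerate}
\item The completed zeta function has exactly $2(\ell-1)$ zeros off the
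critical line.
\item Its zeros on the critical line are simple, and $u=0$ is not a zero.
\item If every connected component of $\Delta_p$ has rank at least $r/200$, then
the zeros in \textup{(1)} can be matched with the points
$\pm u_2,\dots,\pm u_\ell$, each zero being within $1/300$ of its point.
\end{enumerate}
\end{theorem}

\begin{theorem}[Classification]\label{thm:class}
There is an absolute constant $C_1$ such that the following hold whenever
$r+D+\tau\ge C_1$. The number of zeros of $\xi^{G/P}_{F;o}(s;T)$ off the critical
line is two less than the number of its poles. There are no such zeros if and
only if $G/P$ is a projective space, that is, either $G$ is of type $A_r$ and
$p\in\{1,r\}$, or $G$ is of type $C_r$ and $p=1$.
\end{theorem}

Here we identify $B_2$ with $C_2$ and $D_3$ with $A_3$. By Hermite's theorem,
the hypotheses exclude only finitely many triples $(F,G,P)$ when $\tau=0$.

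\begin{remark}
For classical $G$, the Clebsch--Gordan formula gives
\[
\ell=\begin{cases}
\min(p,\,r+1-p)&(A_r),\\
\min(p,\,2r-2p)+\lceil p/2\rceil&(B_r),\\
\min(p,\,2r-2p+1)+\lfloor p/2\rfloor&(C_r),\\
\min(p,\,2r-2p-1)+\lfloor p/2\rfloor+1&(D_r,\ p\le r-2),\\
\lfloor r/2\rfloor&(D_r,\ p\ge r-1).
\end{cases}
\]
Exceptions to the classification do occur: the Riemann hypothesis holds for
$G_2$ over $\mathbb{Q}$ \cite{SW}. We do not determine the finite exceptional
set, and we do not know whether $2(\ell-1)$ remains an upper bound on it. Nor do
we decide whether every zero of $b$ is a pole of the uncompleted function.
\end{remark}

It is convenient to absorb $\tau$ into $\xi$. With $\kappa=\Res_{z=1}\xi(z)$, put
\[
\Xi(z)=\kappa^{-1}z(z-1)\xi(z)e^{\tau z(z-1)/2},\qquad
M(x)=\frac{x+1}{x-1}\,\frac{\Xi(x)}{\Xi(x+1)}.
\]
Then $\Xi$ is entire, $\Xi(1-z)=\Xi(z)$ and $\Xi(1)=1$. Since
$w^{-1}\rho^\vee=\rho^\vee-\sum_{\alpha\in R_w}\alpha$, we have
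\[
\omega(\lambda):=e^{-(\lambda-\rho)(T)}\omega_F^G(\lambda;T)
=\sum_{w\in W}\prod_{\alpha\in\Delta}\frac1{w\lambda(\alpha)-1}
\prod_{\alpha\in R_w}M(\lambda(\alpha)).
\]
We denote the iterated residue of $\omega(\lambda)$ by $\omega_p(u)$, and put
$\theta(u)=\prod_{k_\alpha>0}M(x_\alpha)$.

\section{Example}\label{sec:example}

Let $G=\mathrm{Sp}(4)$ and $p=2$. Then $R$ is of type $B_2$ and $c_p=3$. On the
three roots of positive degree, $x_\alpha$ takes the values $s+1$, $s+2$ and
$2s+3$. The first two form one string and the third forms another, so that
\[
\ell=2,\qquad b(u)=4s(s+1)(s+2)(s+3),\qquad \theta=M(s+1)M(s+2)M(2s+3).
\]
Six elements of $W$ contribute to the residue, and we find
\[
\omega_p=\frac1s-\frac{\theta}{s+3}-\frac1{\Xi(2)}
\left(\frac1{s+1}+\frac{M(s+2)}{(s+1)(s+3)}
+\frac{M(s+2)M(2s+3)}{s(s+2)}-\frac{\theta}{s+2}\right).
\]
As $D+\tau\to\infty$, we have $\Xi(2)\to\infty$, and the first two terms
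dominate. They have equal modulus on the critical line, and this keeps the
nearby zeros on the line. On a small circle about $s=-1$, the first term alone
dominates. Hence $\omega_p$ has as many zeros as poles inside the circle, and a
pole at $s=-1$ forces a zero off the line.

The pole is indeed present. The weight $\rho-\lambda_2$ is conjugate under $W$
to $\rho-2\lambda_1$. This identifies the residue, up to a nonzero factor, with
the central value of the zeta function of the other parabolic subgroup. For that
subgroup $\ell=1$, and the central value is nonzero by
Theorem \ref{thm:count}(2).

The general proof has the same two steps. The additional difficulty is that, in
large rank, a small simple factor of the Levi subgroup contributes terms that
are not negligible. Their sum is a semistable volume.

\section{Preliminaries}\label{sec:prelim}

From now on, $c$ and $C$ denote positive absolute constants that may change from
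line to line, and all implied constants are absolute. Put
\[
\fW=\{w\in W\mid w\Delta_p\subset\Delta\cup R_-\}.
\]
For $w\in\fW$, let $J=J(w)=\Delta_p\cap w^{-1}\Delta$ and
$S=S(w)=\{\alpha\in R_w\mid k_\alpha>0\}$. We call $S$ \emph{full} if it contains
every root of positive degree.

\begin{lemma}\label{lm:roots}
Let $w\in\fW$.
\begin{enumerate}
\item $R_w\cap R_p=R_{p+}\setminus R_J$. In particular, $J$ and $S$ determine $w$.
\item The span $U$ of the $e_\alpha$, $\alpha\in S$, is stable under $e_\beta$
for $\beta\in\Delta_p$, and under $e_{-\beta}$ for $\beta\in J$.
\item There are integers $0\le f_i\le2m_i+1$ such that the multiset
$\{(k_\alpha,m_\alpha)\mid\alpha\in S\}$ is the union of the sets
$\{(k_i,m_i-j)\mid0\le j<f_i\}$.
\item If $S$ contains no root of degree one, it is empty. If it contains all of
them, it is full.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ and $\alpha+\beta$ be roots, with $\beta\in\Delta_p$. As $w\beta$ is
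simple or negative, $w\alpha<0$ implies $w(\alpha+\beta)<0$. If $\beta\in J$, the
converse holds too. This proves (2). It also proves (1), because a root in
$R_{p+}\setminus R_J$ is obtained from an element of $\Delta_p\setminus J$ by
adding simple roots one at a time, each partial sum being a root.

For (3), project $U\cap(V_1\oplus\dots\oplus V_i)$ to $V_i$. The image is graded
and stable under $e$, so it is spanned by the top $f_i$ weight vectors for some
$f_i$. Finally, (4) holds because every root of positive degree is a sum of
roots of degree one.
\end{proof}

We recall the structure of $\fn$. The $\fg(0)$-module $\fg(1)$ is irreducible,
and $k_i\le6$. The heights in $\fg(1)$ range from $1$ to $c_p-1$, so
\begin{equation}\label{eq:cp}
r\le\Ht(w_p\alpha_p)=c_p-1\ll r.
\end{equation}
In type $A$, $\fn$ is the tensor product of the standard modules of the two
factors of $\fg(0)$. In the other classical types, up to a diagram automorphism,
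$\fg(0)$ is the product of $\mathfrak{gl}_p$ and a classical algebra of rank
$r-p$. Then $\fn$ is the sum of the tensor product of their standard modules and
the exterior or symmetric square of $\mathbb{C}^p$. By the Clebsch--Gordan
formula, each number occurs at most three times among the $m_i$. So, in all
types, \emph{the multiplicities of the $m_i$ are absolutely bounded}, and
$\ell\ll r$.

Next we estimate $\Xi$. Let $\varrho$ run over its zeros, and put
\[
L(X)=\log D+d\log(2+X)+\tau(1+X),\qquad
\varepsilon=\min\bigl(1,\min_\varrho|\varrho|\bigr).
\]
For $X\ge0$, the function $L(X)$ increases and $L(X)/(1+X)$ decreases. We keep
track of $\varepsilon$ because $\zeta_F$ is allowed to have zeros very close to $1$.

\begin{lemma}\label{lm:Xi}
\begin{enumerate}
\item Let $z=\frac12+X+it$ and $z'=\frac12+X'+it$, with $X\ge1$ and $|X'|\le X$.
For every zero $\varrho_0$,
\[
|\Xi(z')/\Xi(z)|\le\min(1,C|z'-\varrho_0|)\,e^{-c(X-|X'|)L(X)}.
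\]
\item $|\Xi(x)|<|\Xi(x+1)|$ for $\Re x>0$, with equality for $\Re x=0$.
\item $(\Xi'/\Xi)(m+1+z)\ll L(m)/\varepsilon$ for
$m\in\frac12\mathbb{Z}_{\ge0}$ and $|z|\le\varepsilon/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varrho=\frac12+\beta+i\gamma$, with $|\beta|<\frac12$. The zeros are
symmetric under $\varrho\mapsto1-\bar\varrho$. By the Hadamard product, for
$X\ge1$,
\[
H(X,t):=\tau X+\sum_\varrho\frac{X}{X^2+(t-\gamma)^2}
\asymp\Re\frac{\Xi'}{\Xi}\Bigl(\frac12+X+it\Bigr).
\]
The Euler product and Stirling's formula give
\begin{equation}\label{eq:stirling}
\frac{\Xi'}{\Xi}(z)=\frac12\log D+\frac d2\log z+\tau\Bigl(z-\frac12\Bigr)+O(d)
\qquad(\Re z\ge5/4).
\end{equation}
Hence $H(X,t)\gg L(X)$ when $X$ exceeds an absolute constant $X_0$. This extends
to $X\ge1$, since $H(X,t)\asymp H(X_0,t)$ for $1\le X\le X_0$.

Put $y=t-\gamma$ and $Q_\varrho(X)=((X-\beta)^2+y^2)((X+\beta)^2+y^2)$. Then
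\[
|\Xi(z')/\Xi(z)|^4=e^{-2\tau(X^2-X'^2)}\prod_\varrho Q_\varrho(X')/Q_\varrho(X).
\]
We have $Q_\varrho(X)\ll(X^2+y^2)^2$ and
\[
Q_\varrho(X)-Q_\varrho(X')=(X^2-X'^2)(X^2+X'^2+2y^2-2\beta^2)
\ge\tfrac12(X-|X'|)X(X^2+y^2).
\]
Therefore $|\Xi(z')/\Xi(z)|\le\exp(-c(X-|X'|)H(X,t))$. The factors of
$|\Xi(z')/\Xi(z)|$ coming from $\varrho_0$ and $1-\bar\varrho_0$ can instead be
bounded by $C|z'-\varrho_0|$. Omitting these zeros changes the exponent by
$O(1)$, and (1) follows.

Assertion (2) follows from
$|\Xi(x)/\Xi(x+1)|=e^{-\tau\Re x}\prod_\varrho|x-\varrho|/|x+\bar\varrho|$.
For $m>0$, (3) follows from \eqref{eq:stirling}. For $m=0$, we use
\[
\frac{\Xi'}{\Xi}(1+z)-\frac{\Xi'}{\Xi}(2)
=\tau(z-1)+\sum_\varrho\frac{1-z}{(1+z-\varrho)(2-\varrho)}
\ll\frac{H(1,0)}{\varepsilon}\ll\frac{L(0)}{\varepsilon}.\qedhere
\]
\end{proof}

Put $M_h=M(h)$ for integers $h\ge2$, and $M_1=\Res_{x=1}M(x)=2/\Xi(2)$. These
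numbers are positive. For $J\subset\Delta$, let
$v_J=\prod_{\alpha\in R_{J+}}M_{\Ht\alpha}^{-1}$.

\begin{lemma}\label{lm:levi}
Let $J\subset K\subset\Delta$, $j=|K\setminus J|$ and
$E=\sum_{\alpha\in R_{K+}\setminus R_J}L(\Ht\alpha)$. Then
\[
v_J/v_K\le(C\varepsilon)^je^{-cE}.
\]
If $J$ omits a node of a component of $K$ of rank $n$, then $E\ge nL(n)/2$. If
$K=\Delta_p$, then $E\gg j^2$.
\end{lemma}

\begin{proof}
Lemma \ref{lm:Xi}(1) gives $M_h\le3e^{-cL(h)}$ and
$M_1\le C\varepsilon e^{-cL(1)}$. For $h$ beyond an absolute constant, the factor
$3$ is absorbed by decreasing $c$. Only $O(j)$ roots in $R_{K+}\setminus R_J$
have bounded height, and exactly $j$ have height one. This proves the first claim.

The sum of the nodes of a connected subdiagram is a root. Hence the omitted node
occurs in roots of each of the heights $1,\dots,n$, and
$E\ge\sum_{h\le n}L(h)\ge nL(n)/2$. Finally, $\Delta_p$ has at most three
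components, and any two omitted nodes in the same component are the ends of a
path. This gives $E\gg j^2$.
\end{proof}

For $K\subset\Delta$, the iterated residue at $\rho_K$ of the function $\omega$
attached to $R_K$ is
\begin{equation}\label{eq:mu}
\mu(K)=\sum_{J\subset K}\mu_J(K),\qquad
\mu_J(K)=\frac{v_J}{v_K}\prod_{\alpha\in(w_Kw_J)^{-1}K\setminus J}
\frac1{\Ht\alpha-1}.
\end{equation}
Note that $\mu_K(K)=1$. The next lemma is a form of the volume hypothesis of
\cite{KKS}. The relation between truncation and semistability on which it rests
is developed in \cite{Be,W1,W2,Yu}. We include a proof covering all $\tau\ge0$.

\begin{lemma}\label{lm:pos}
$\mu(K)>0$.
\end{lemma}

\begin{proof}
Since $\mu$ is multiplicative over components, we may assume that $K=\Delta$. We
take $G$ simply connected. Let $\chi_T$ be Arthur's truncation of the constant
function $1$ on $G(F)\backslash G(\mathbb{A})$. For sufficiently regular $T$,
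the integral of $\chi_T$ equals $\Res_{\lambda=\rho}\omega^G_F(\lambda;T)$ times a
positive constant independent of $T$. This is the residue of the period formula
of \cite{JLR}; see \cite{KW}. Each term in the definition of $\chi_T$ unfolds to
a convergent integral over a translated cone, whose value is an exponential
function of $T$. The identity therefore holds for all $T$, and it suffices to
prove $\int\chi_T>0$ for $T=\tau\rho^\vee$.

The vertices of type $i$ of the Tits building are the lines $Fv$, where $v$ lies
in the $G(F)$-orbit of a highest weight vector $v_i$ of the $i$th fundamental
representation. Let $\|\cdot\|$ be the standard adelic height, with $\|v_i\|=1$
and with orthogonal weight spaces at the infinite places. For
$g\in G(\mathbb{A})$, put $\psi(Fv)=\log\|g^{-1}v\|+\lambda_i(T)$. By the
definition of truncation, $1-\chi_T(g)$ is the Euler characteristic of the finite
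full subcomplex $\mathcal{C}$ spanned by the vertices with $\psi<0$.

Extend $\psi$ linearly on each chamber of the cone over the building. As $T$ is
dominant, the restriction of $\psi$ to an apartment is the support function of a
positive orthogonal set (see \cite[\S11]{Ar}), and so is convex. Across a single
wall this is Hadamard's inequality for $\mathrm{SL}(2)$. The region $\psi<0$ of
the building is thus convex and contains no pair of opposite points. It is
therefore empty or contractible, and it retracts onto $\mathcal{C}$. It follows
that $\chi_T$ is the characteristic function of the set of $g$ for which $\psi\ge0$.

It remains to find an open set of such $g$ when $T=0$. By the Bruhat
decomposition, each line $Fv$ is spanned by an extremal weight vector of height
one plus vectors of other weights. Hence $\|v\|\ge1$, with equality only if $v$
is an extremal weight vector. By Northcott's theorem, the other heights are
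bounded away from $1$. At one infinite place, take $g=\exp(yX)$ with $y>0$ small,
where $X$ is the Hermitian element $\sum(X_\alpha+X_\alpha^*)$ formed from the
positive root vectors of $G$. If $v$ is extremal, then $\langle Xv,v\rangle=0$
and $Xv\ne0$, so $\|g^{-1}v\|>1$ by Jensen's inequality. Thus all the heights
$\|g^{-1}v\|$ exceed a constant greater than $1$. This persists in a
neighborhood of $g$.
\end{proof}

\section{Proof of the counting theorem}\label{sec:count}

\begin{proof}[Proof of Proposition \ref{prop:entire}]
As in \cite[Proposition 2.2]{Ko}, only the elements of $\fW$ contribute to the
residue. By Lemma \ref{lm:roots}, we have $\omega_p=\sum_{w\in\fW}t_w$, where
\begin{equation}\label{eq:tw}
t_w(u)=\frac{v_J}{v_{\Delta_p}}
\prod_{\alpha\in w^{-1}\Delta\setminus J}\frac1{x_\alpha-1}\prod_{i=1}^\ell q_i,
\qquad
q_i=\frac{z_i(z_i-1)}{z_i'(z_i'-1)}\,\frac{\Xi(z_i')}{\Xi(z_i)},
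\end{equation}
with $z_i=k_iu+m_i+1$ and $z_i'=z_i-f_i$. So $\prod\xi(z_i)$ clears the
denominators. When $S$ is full, $z_i'=k_iu-m_i$ and nothing cancels. This proves
the first assertion. Put
\[
\Pi(u)=\prod_{i=1}^\ell\frac{k_iu-m_i-1}{k_iu+m_i}\,\Xi(z_i),\qquad
Z_p(u)=\Pi(u)\omega_p(u).
\]
We have $\Pi(-u)=\theta(u)\Pi(u)$. Since
$\lambda_p(\rho^\vee)=\sum k_i(m_i+\frac12)$, the completed zeta function is a
constant multiple of $\exp(-\frac\tau2u^2\sum k_i^2)Z_p(u)$. From now on we work
with $Z_p$.

Put $\varphi(x)=(x-1)\Xi(1+x)/x$, so that $M(x)=\varphi(-x)/\varphi(x)$, and let
\[
\Phi(\lambda)=\frac{\prod_{\alpha\in R_+}\varphi(\lambda(\alpha))}
{\prod_{\alpha\in\Delta}(\lambda(\alpha)-1)},\qquad
\Omega(\lambda)=\sum_{w\in W}\Phi(w\lambda)
=\omega(\lambda)\prod_{\alpha\in R_+}\varphi(\lambda(\alpha)).
\]
The function $\Omega$ is the quotient of an alternating entire function by
$\prod_{\alpha\in R_+}\lambda(\alpha)$. It is therefore entire and $W$-invariant.
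Restricting to the line $\lambda=\rho_p+u\lambda_p$, we obtain
\begin{equation}\label{eq:Omega}
\Omega(\rho_p+u\lambda_p)=a_pY(u)Z_p(u),\qquad
Y(u)=\prod_{i=1}^\ell\prod_{h=1-m_i}^{m_i}\Xi(k_iu+h),
\end{equation}
where $a_p>0$ is a constant and $h$ increases in steps of one. The function $Y$
is even. Identity \eqref{eq:Omega} holds term by term. Since
$\Phi(-w_0\lambda)=\Phi(\lambda)$ and
$-w_0w(\rho_p-u\lambda_p)=w_0ww_p(\rho_p+u\lambda_p)$, we recover Komori's symmetry
\begin{equation}\label{eq:sym}
\Pi(-u)t_w(-u)=\Pi(u)t_{w_0ww_p}(u).
\end{equation}
Thus $Z_p$ is even.

By \eqref{eq:tw}, the poles of $Z_p$ lie in a finite set of rational numbers
that does not depend on $\Xi$. If $\Xi$ has no rational zero, \eqref{eq:Omega}
shows that $Z_p$ is entire. In general, the identities above remain valid for
$(\Xi+y)/(1+y)$ in place of $\Xi$, when $y$ is small. Letting $y\to0$ through
values for which this function has no rational zero, we see that the
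singularities of $Z_p$ are removable.
\end{proof}

If $r=1$, then $Z_p(u)=(\Xi(u+1)-\Xi(u))/u$, and both theorems follow from
Lemma \ref{lm:Xi}(2). Indeed, a holomorphic function that has modulus one on a
line, and modulus less than one on one side of it, has nonvanishing derivative
on that line. We assume $r\ge2$ from now on, and put
\[
\Lambda=L(r),\qquad\delta=1/300,\qquad\eta=\delta\varepsilon/(\ell\Lambda).
\]
Note that $\Lambda\to\infty$ as $r+D+\tau\to\infty$. The symbol $o(1)$ refers to
this limit and is uniform in all the data.

Let $\Delta''$ be the union of the components of $\Delta_p$ of rank less than
$r/200$. Put $\Delta'=\Delta_p\setminus\Delta''$, $n=|\Delta''|$ and
$\mu=\mu(\Delta'')$. If $n=0$, then $\mu=1$. If $n>0$, then $r>200$, the system
$R$ is classical, $\Delta'$ is connected, and $n<r/100$.

Let $\mathcal{D}$ be the set of $u$ such that $\Re u\ge0$, $|u|\ge\eta$, and $u$
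has distance at least $\delta$ from every nonzero point of $\frac1{120}\mathbb{Z}$.
If $n>0$, we also require $\Re u\le\delta$. On $\mathcal{D}$ we have
$|ku+h|\ge\delta$ whenever $1\le|k|\le6$ and $0\ne h\in\frac12\mathbb{Z}$.

For $w\in\fW$, put $g_i=\min(f_i,2m_i+1-f_i)$ and
\begin{gather*}
E(w)=\sum_{\alpha\in R_{p+}\setminus R_J}L(\Ht\alpha)+\sum_ig_iL(m_i),\\
N_1=\#\{i\mid m_i\ge1,\ z_i'-k_iu\in\{0,1\}\},\qquad
N_2=\#\{\alpha\in w^{-1}\Delta\mid k_\alpha\ne0,\ m_\alpha=1\}.
\end{gather*}
The numbers $N_1$ and $N_2$ count factors of $t_w$ that are singular at $u=0$.

\begin{lemma}\label{lm:term}
For $u\in\mathcal{D}$, we have
\begin{equation}\label{eq:theta}
\theta(u)\ll e^{-c\min(1,\Re u)\Lambda},
\end{equation}
\begin{equation}\label{eq:term}
s\,t_w(u)\ll r\exp\bigl(C\log^2(3\ell\Lambda)-cE(w)\bigr).
\end{equation}
If $N_1=N_2=0$, the term $C\log^2(3\ell\Lambda)$ may be omitted. If $n>0$ and
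$J\supset\Delta'$, the factor $r$ may be omitted.
\end{lemma}

\begin{proof}
We first estimate $q_i$. If $m_i=0$, then $q_i\ll1$ by Lemma \ref{lm:Xi}(2). Let
$m_i>0$, and apply Lemma \ref{lm:Xi}(1) to $z_i$ and $z_i'$. Here
\[
X-|X'|=G_i:=\min(f_i,\ 2m_i+1-f_i+2k_i\Re u)\ge g_i.
\]
Let $z''$ be whichever of $z_i'$ and $1-\overline{z_i'}$ has the larger real
part. Then $z_i=z''+G_i$, and $\{|z''|,|z''-1|\}=\{|z_i'|,|z_i'-1|\}$. If $i$ is
not counted by $N_1$, both these numbers are at least $\delta$. Hence
\[
|q_i|\le(1+G_i/\delta)^2e^{-cG_iL(m_i)}\le e^{G_i(2/\delta-cL(m_i))}.
\]
If $i$ is counted by $N_1$, then $G_i\ge1$, and one of the two numbers is
$k_i|u|$. In this case $z_i'$ lies within $k_i|u|+\varepsilon$ of a zero of $\Xi$,
or else $\varepsilon=1$. Since
\[
(1+G_i/|u|)\min\bigl(1,C(|u|+\varepsilon)\bigr)\ll G_i\,\ell\Lambda,
\]
the same bound holds with an extra factor $C\ell\Lambda$. For $m_i$ beyond an
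absolute constant, we have $2/\delta\le cL(m_i)/2$. The remaining indices are
bounded in number and have bounded $G_i$. Consequently
\begin{equation}\label{eq:q}
\prod_iq_i\ll(C\ell\Lambda)^{N_1}\exp\Bigl(-c\sum_{m_i>0}G_iL(m_i)\Bigr).
\end{equation}
If $S$ is full, then $\prod q_i=\theta$, $N_1=0$ and $G_1\ge\min(1,\Re u)$. As
$m_1=c_p/2-1\gg r$, this proves \eqref{eq:theta}.

Let $j=|\Delta_p\setminus J|$. There are $j+1$ denominators $x_\alpha-1$ in
\eqref{eq:tw}. Those counted by $N_2$ have modulus at least $\eta$, and the
others have modulus at least $\delta$. We have $N_2\le j$. For otherwise $\rho_p$
would take the value $1$ on all of $w^{-1}\Delta$, so that $w\rho_p=\rho$,
although $\rho_p$ is shorter than $\rho$. Hence the factor $\varepsilon^j$ in
Lemma \ref{lm:levi} compensates for the factor $\varepsilon^{-N_2}$ in
$\eta^{-N_2}$. Some denominator has $k_\alpha\ne0$, and for it
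$s/(x_\alpha-1)\ll1$ when $|u|\ge Cr$. For the other $u$ we have $s\ll r$.
Altogether,
\[
s\,t_w(u)\ll r\,C^j(C\ell\Lambda)^{N_1+N_2}e^{-cE(w)}.
\]
Now $j^2\ll E(w)$ by Lemma \ref{lm:levi}. The indices counted by $N_1$ have
$g_i=m_i$, and the $m_i$ have bounded multiplicities, so $N_1^2\ll E(w)$. This
gives \eqref{eq:term}, and its improvement when $N_1=N_2=0$.

Finally, let $n>0$ and $J\supset\Delta'$. Since $\Delta$ is connected, some
$\alpha\in w^{-1}\Delta\setminus J$ is not orthogonal to $\Delta'$. Consider any
such $\alpha$. It is linearly independent of $\Delta'$, so $k_\alpha\ne0$. The
integers $\beta^\vee(\alpha)$, $\beta\in\Delta'$, are nonpositive and not all
zero. Each node of $\Delta'$ occurs in at least $|\Delta'|$ positive roots of
$R_{\Delta'}$, and hence $\rho_{\Delta'}(\alpha)\le-|\Delta'|/2$. In the standard
coordinates we see that $|\rho_{\Delta''}(\alpha)|\le2n$. Therefore
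\begin{equation}\label{eq:far}
m_\alpha\le-r/4.
\end{equation}
As $\Re u\le\delta$, we get $|x_\alpha-1|\gg r+|u|\gg|s|$, which removes the
factor $r$.
\end{proof}

\begin{prop}\label{prop:main}
We have $\mu\asymp1$, and, uniformly for $u\in\mathcal{D}$,
\[
\frac{s}{\mu}\,\omega_p(u)=1-\frac{s}{s+c_p}\,\theta(u)+o(1).
\]
\end{prop}

\begin{proof}
If $n>0$, every component of $\Delta''$ has rank at least $n/2$.
Lemma \ref{lm:levi} then gives
\begin{equation}\label{eq:small}
\sum_{J''\subsetneq\Delta''}|\mu_{J''}(\Delta'')|\le C^ne^{-cnL(n)}.
\end{equation}
So $|\mu-1|\le1/2$ unless $L(n)$ is bounded. If $L(n)$ is bounded, there are
finitely many possibilities for $F$ and for the type of $\Delta''$, and $\tau$
lies in a compact interval. Lemma \ref{lm:pos} and continuity in $\tau$ now give
$\mu\asymp1$.

We divide $\fW$ into four classes.

\smallskip
(I) $J\not\supset\Delta'$. Lemma \ref{lm:levi} gives $E(w)\gg r\Lambda$. An
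element of $\fW$ is determined by $J$ and by $w\lambda_p$, so
$|\fW|\le2^r|W\lambda_p|\le C^r$. By \eqref{eq:term}, this class contributes
$o(1)$ to $s\omega_p$.

\smallskip
(II) $J\supset\Delta'$, and $S$ is neither empty nor full. If $n=0$, this class
is empty, by Lemma \ref{lm:roots}(2), (4) and the irreducibility of $\fg(1)$. Let
$n>0$, and write $\fg(1)=V'\otimes V''$, where $V'$ and $V''$ are irreducible
modules for the factors $\Delta'$ and $\Delta''$. We have $\dim V'\gg r$ and
$\dim V''\le2n+1$. The largest eigenvalue of $\rho_{\Delta''}$ on $V''$ lies
between $n/2$ and $n$.

By Lemma \ref{lm:roots}, the roots of degree one in $S$ span $V'\otimes U''$.
Here $U''$ is a proper nonzero subspace of $V''$, spanned by weight vectors and
stable under the $e_\beta$ with $\beta\in\Delta''$. It therefore contains the
highest weight vector and not the lowest. The top $f$ weights of a string of
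dimension $2m+1$ have sum $f(2m+1-f)/2$. Apply to $U''$ the argument of
Lemma \ref{lm:roots}(3). Every string contributes a nonnegative amount to the
trace of $\rho_{\Delta''}$ on $U''$, and the longest one contributes at least
$n/2$. Hence
\[
E(w)\gg\frac\Lambda r\sum_{k_i=1}g_i(1+m_i)
\ge\frac\Lambda r\sum_{\alpha\in S,\ k_\alpha=1}m_\alpha
\ge\frac\Lambda r\cdot\frac n2\dim V'\gg n\Lambda.
\]
There are at most $C^n$ choices for $J$ and $U''$. We distinguish two cases.

Suppose that $R$ is of type $A$, or that
$\Delta''=\{\alpha_1,\dots,\alpha_{p-1}\}$. Then $\ell\ll n$. The roots of degree
two in $S$, if there are any, form an upper ideal in a shifted staircase with at
most $n+1$ rows. There are at most $2^{n+1}$ such ideals.

Otherwise, $R$ is of type $B$, $C$ or $D$ and
$\Delta'=\{\alpha_1,\dots,\alpha_{p-1}\}$. Then $\fg(2)$ is irreducible for
$\Delta'$, so $S$ contains all the roots of degree two or none of them. No root
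of nonzero degree is orthogonal to $\Delta'$, so $N_2=0$ by \eqref{eq:far}.
Moreover,
\[
N_1=\#\{\alpha\in S\mid m_\alpha=1\}-\#\{\alpha\in S\mid m_\alpha=-1\}.
\]
The eigenvalues of $\rho_{\Delta'}$ on $V'$ are $-(p-1)/2,\dots,(p-1)/2$, each
occurring once. Those of $\rho_{\Delta''}$ on $U''$ have modulus at most $n$.
Hence $N_1=0$.

In both cases, Lemma \ref{lm:term} bounds the contribution of the class to
$s\omega_p$ by
\[
C^n\exp\bigl(C\log^2(Cn\Lambda)-cn\Lambda\bigr)=o(1).
\]

(III) $J\supset\Delta'$ and $S=\emptyset$. These are the elements
$w=w_{\Delta''}w_{J''}$ with $J''\subset\Delta''$. For them,
\[
t_w=\frac{\mu_{J''}(\Delta'')}{s+h-1},\qquad h=\Ht(w^{-1}\alpha_p)\le2n+1,
\]
and $h=1$ if $J''=\Delta''$. If $n=0$, the sum over this class is exactly $1/s$.
If $n>0$ and $\Re u\le\delta$, then $|s+h-1|\gg r$ by \eqref{eq:cp}. By
\eqref{eq:small}, the sum is then
\[
\frac1s\Bigl(\mu+O\bigl(r^{-1}nC^ne^{-cnL(n)}\bigr)\Bigr)=\frac\mu s\,(1+o(1)),
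\]
because the error term is $O(r^{-1}e^{-cL(1)})$ and $\Lambda\le rL(1)$.

\smallskip
(IV) $J\supset\Delta'$ and $S$ is full. The involution $w\mapsto w_0ww_p$
replaces $J$ by $-w_pJ$ and exchanges the empty and the full $S$. So it maps
class (III) onto this class. By \eqref{eq:sym}, the sum over this class is
$\theta(u)$ times the sum over class (III) at $-u$, namely
$-\mu\theta(u)(1+o(1))/(s+c_p)$.

\smallskip
Since $\theta\ll1$ and $|s|\le|s+c_p|$ on $\mathcal{D}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $n_0$ be the number of $i$ with $m_i=0$. For a function $\psi$, write
$\psi^*(u)=(-1)^{n_0}\psi(-u)$. Put
\[
f=u^{n_0}Z_p,\qquad A=\mu\,u^{n_0}\Pi/s,\qquad B=f-A-A^*.
\]
Then $f^*=f$ and $B^*=B$. The function $A$ is holomorphic on $\Re u\ge0$ and on
$|u|\le\eta$, and its zeros there are exactly $u_2,\dots,u_\ell$. These are at
least $1/6$. The functions $A^*$ and $B$ are holomorphic for
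$0\le\Re u\le\delta$ and for $|u|\le\eta$. Since $f/A=s\omega_p/\mu$ and
$A^*/A=-s\theta/(s+c_p)$, Proposition \ref{prop:main} says that $B/A=o(1)$ on
$\mathcal{D}$.

On the disc $|u|\le\eta$, Lemma \ref{lm:Xi}(3) gives
$A'/A\ll\ell\Lambda/\varepsilon$, and hence $|A(u)|\asymp|A(0)|$. As $B^*=B$, we
have $B=o(|A(0)|)$ on the whole circle $|u|=\eta$, and so also inside it. Thus
\[
B/A=o(1),\qquad A^*/A\ll1\qquad\text{throughout the strip }0\le\Re u\le\delta.
\]
On the line $\Re u=\delta$, we have $A^*/A=o(1)$ by \eqref{eq:theta}.

Let $\Lambda$ be large, and put $\mathcal{E}=A+B/2$ and
$\Theta=\mathcal{E}^*/\mathcal{E}$. Then $\mathcal{E}$ does not vanish in the
closed strip, $\Theta$ is bounded and holomorphic there, and
$f=\mathcal{E}(1+\Theta)$. As $\mathcal{E}(\bar u)=\overline{\mathcal{E}(u)}$, we
have $|\Theta|=1$ on $\Re u=0$. On $\Re u=\delta$ we have $|\Theta|\le1/2$. By the
Phragm\'en--Lindel\"of principle, $|\Theta|<1$ for $0<\Re u\le\delta$, so $f$ has
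no zero there. It also follows that $\Theta'\ne0$ on $\Re u=0$, so the zeros of
$f$ on that line are simple. Since $Z_p$ is even, it cannot vanish at $0$. This
proves (2).

Now consider the half-plane $\Re u\ge\delta$, and put
\[
\mathcal{B}(u)=\prod_{i=2}^\ell\frac{u-u_i}{u+u_i-2\delta}.
\]
The function $\mathcal{B}\cdot(f/A-1)$ is holomorphic there. It is also bounded.
Indeed, for fixed data, \eqref{eq:tw} and Lemma \ref{lm:Xi} show that each
$st_w$ is bounded as $|u|\to\infty$. Its modulus is at most $1/2$ on
$\Re u=\delta$, and hence in the whole half-plane. We have $|\mathcal{B}|=1$ on
$\Re u=\delta$, and $\mathcal{B}\to1$ at infinity. By Rouch\'e's theorem,
$\mathcal{B}f/A$ has as many zeros in the half-plane as $\mathcal{B}$, namely
$\ell-1$. These are precisely the zeros of $f$ there. Since $Z_p$ is even,
(1) follows.

If $n=0$, the circles $|u-u_i|=\delta$ lie in $\mathcal{D}$, and $f/A=1+o(1)$ on
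them. Rouch\'e's theorem gives (3).
\end{proof}

\section{Proof of the classification}\label{sec:class}

Throughout this section, $r\ge2$ and $\Lambda$ is sufficiently large. We have to
find a zero of $b$, other than $\pm u_1$, at which $Z_p$ does not vanish. If $s$
is an integer, then all the arguments of $\Xi$ in $Y(u)$ are integers. Hence
\eqref{eq:Omega} gives
\begin{equation}\label{eq:equiv}
Z_p(u)\ne0\iff\Omega(\rho+s\lambda_p)\ne0\qquad(s\in\mathbb{Z}).
\end{equation}

For a node $a$, put
\[
\pi_a=\rho-\lambda_a,\qquad
\nu_a=-\sum_{j\ne a}\alpha_a^\vee(\alpha_j)\in\{1,2,3\}.
\]
The weight $\pi_a$ vanishes only on the roots $\pm\alpha_a$, and it takes the
value $1$ on exactly $r-1+\nu_a$ roots. The following facts are read off from the
Dynkin diagrams.

If $R$ is of type $A$ or $B$, no node has $\nu_a=3$. In these types, the nodes
with $\nu_p=1$ are exactly those for which $G/P$ is a projective space, and they
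have $\ell=1$. In every other type, exactly one node has $\nu_a=3$. We write
$\alpha_*$ and $\pi_*$ for the corresponding root and weight. The components of
$\Delta\setminus\{\alpha_*\}$ are chains of type $A$, which we call arms.

A \emph{path} will mean a sequence of successively adjacent, distinct nodes
$a_1,\dots,a_j$, with $j\ge2$, $\nu_{a_1}=1$ and $\nu_{a_t}=2$ for $1<t<j$. Every
node with $\nu_a=2$ is the end of a path. If $\alpha_*$ exists, every node with
$\nu_a=1$ begins a path ending at $\alpha_*$. Applying the reflections at
$a_1,\dots,a_{j-1}$ in turn, we find
\begin{equation}\label{eq:conj}
\rho-j\lambda_{a_1}\in W\pi_{a_j}.
\end{equation}

\begin{lemma}\label{lm:b}
\begin{enumerate}
\item If $\nu_p\ge2$, then $b(u)=0$ at $s=-1$.
\item Suppose that $\alpha_*$ exists, and let $p=a_1,\dots,a_j$ be a path. Then
$b(u)=0$ at $s=-j$ if $\nu_{a_j}=3$, and $b(u)\ne0$ there if $\nu_{a_j}=2$.
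\end{enumerate}
\end{lemma}

\begin{proof}
For the given $u$, let $U_h$ be the span of the $e_\alpha$ with $k_\alpha\ne0$ and
$x_\alpha=h$. We have $b(u)=0$ exactly when some string of $\fn$, or of the
opposite nilradical, begins with the value $1$. This means that
$\operatorname{ad}e\colon U_0\to U_1$ is not onto. If $\rho+s\lambda_p\in W\pi_a$,
then $\dim U_0=2$ and $\dim U_1=\nu_a$. This settles the cases with $\nu_a=3$.

In (1), the space $U_1$ lies in positive degree, whereas only a line of $U_0$
does. So the map is not onto.

In (2), let $\nu_{a_j}=2$. Then $U_0$ is spanned by $e_{\pm\gamma}$, where
$\gamma=\alpha_{a_1}+\dots+\alpha_{a_j}$. Both $-\gamma+\alpha_{a_j}$ and
$\gamma+\beta$ are roots, where $\beta$ is the other neighbor of $a_j$. So the map
is injective, and therefore onto.
\end{proof}

\begin{lemma}\label{lm:two}
If $\nu_a=2$, then $\Omega(\pi_a)\ne0$.
\end{lemma}

\begin{proof}
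Choose a path $a_1,\dots,a_j=a$, and take $p=a_1$. By \eqref{eq:equiv} and
\eqref{eq:conj}, we must show that $Z_p(c_p/2-j)\ne0$. In types $A$ and $B$ we
have $\ell=1$, so $Z_p$ has no real zero by Theorem \ref{thm:count}(1), (2). In
the other types, Lemma \ref{lm:b}(2) shows that $c_p/2-j$ is not one of the
$\pm u_i$. It therefore has distance at least $1/120$ from each of them. As
$\Delta_p$ is connected, Theorem \ref{thm:count}(2), (3) give the result.
\end{proof}

\begin{lemma}\label{lm:three}
$\Omega(\pi_*)>0$.
\end{lemma}

\begin{proof}
Let $\sigma\in W\pi_*$, and let $\gamma$ be the positive root with
$\sigma(\gamma)=0$. Two elements of $W$ send $\pi_*$ to $\sigma$, and they differ
by the reflection in $\gamma$. Combining their terms, we obtain
\[
\Omega(\pi_*)=\sum_{\sigma\in W\pi_*}I(\sigma),\qquad
I(\sigma)=\frac{d}{dy}\Bigl(\lambda(\gamma)\Phi(\lambda)
\big|_{\lambda=\sigma+y\gamma^\vee}\Bigr)\Big|_{y=0}.
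\]
Put $\varphi_0=1$, $\varphi_1=\Xi(2)$, and $\varphi_h=\varphi(h)$ for the other
integers $h$. These numbers are positive, and $\varphi_{-h}/\varphi_h=M_h$ for
$h\ge1$. Let
\[
\mathcal{P}(\sigma)=\prod_{\alpha\in R_+}\varphi_{\sigma(\alpha)},\qquad
J=\{\beta\in\Delta\mid\sigma(\beta)=1\}.
\]
Call $\alpha\in R_+\setminus\Delta$ \emph{bad} if $\sigma(\alpha)=1$. Each bad root
gives a vanishing factor of $\Phi$. So $I(\sigma)=0$ if there are two or more bad
roots. If there is exactly one, say $\alpha$, then
\begin{equation}\label{eq:I}
I(\sigma)=-\gamma^\vee(\alpha)\,\mathcal{P}(\sigma)
\prod_{\beta\in\Delta\setminus J}\frac1{\sigma(\beta)-1}.
\end{equation}
If there is none, we use Lemma \ref{lm:Xi}(3). In all cases,
\begin{equation}\label{eq:Ibound}
I(\sigma)\ll r^2\Lambda\,\varepsilon^{-1}\mathcal{P}(\sigma).
\end{equation}

We now list the $\sigma$ for which $I(\sigma)$ can be nonzero. Put
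$\sigma'=w_J\sigma$. Then $\sigma'=-1$ on $J$, and
$\mathcal{P}(\sigma)=v_J\mathcal{P}(\sigma')$. The positive roots on which
$\sigma'$ equals $1$ are the images under $w_J$ of the bad roots.

The antidominant weight in the orbit is $\sigma_0=w_0\pi_*=-\pi_*$. We can pass
from $\sigma_0$ to $\sigma'$ by simple reflections, each at a node where the
current weight has a negative value $-h$. Such a step replaces one value $-h$ on
$R_+$ by $h$. The first step, if there is one, has $h=1$. Hence all the later
steps have $h\ge2$. Also, the first node must be adjacent to $\alpha_*$, since
otherwise $\gamma^\vee(\alpha)=0$ in \eqref{eq:I}.

Let $\beta_1,\dots,\beta_a$ be the arm beginning at this first node. The later
steps are then forced. After reflecting at $\beta_1,\dots,\beta_t$, we reach the
weight $\sigma_t$ given by
\[
\sigma_t(\beta_t)=t,\qquad\sigma_t(\beta_{t+1})=-t-1\quad(\text{if }t<a),\qquad
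\sigma_t=-1\ \text{ at all other nodes}.
\]
Thus $\sigma=w_J\sigma_t$ for some arm, some $0\le t\le a$, and some set $J$ of
nodes at which $\sigma_t=-1$. There are at most $r2^r$ such weights, and
\[
\mathcal{P}(\sigma)=y_tv_J\mathcal{P}(\sigma_0),\qquad y_t=(M_1\cdots M_t)^{-1}.
\]

For a given arm, put $K=\Delta\setminus\{\beta_a\}$, which is connected of rank
$r-1$. Consider the term with $t=a$ and $J=K$. By \eqref{eq:cp},
\[
-Cr\le\sigma(\beta_a)=a+1-\Ht(w_K\beta_a)\le a+1-r\le0.
\]
The bad root is $\alpha=w_K(\beta_1+\dots+\beta_a)$, and
$\gamma=w_K(\alpha_*+\beta_1+\dots+\beta_a)$. These are the images of $-\beta_1$
and $\alpha_*$ under one element of $W$, so $\gamma^\vee(\alpha)>0$. Therefore
\eqref{eq:I} gives
\begin{equation}\label{eq:lead}
I(w_K\sigma_a)\gg r^{-1}y_av_K\mathcal{P}(\sigma_0)>0.
\end{equation}

For each of the other terms, we claim that $y_tv_J\le C^ry_av_{J'}$ for some
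$J'\subsetneq K$. If $t=a$, take $J'=J$. If $0<t<a$, then $y_t\ll y_a$, since
$M_h\le3e^{-cL(h)}$. In this case $J$ lies in
$\Delta\setminus\{\beta_t,\beta_{t+1}\}$, whose diagram is isomorphic to that of
$K\setminus\{\beta_t\}$. If $t=0$, then for any arm,
\[
v_J\le C^rv_{\Delta\setminus\{\alpha_*\}}=C^ry_av_{K\setminus\{\alpha_*\}}.
\]
This proves the claim. Lemma \ref{lm:levi} gives
$v_{J'}\le C^r\varepsilon e^{-cr\Lambda}v_K$. By \eqref{eq:Ibound}, the sum of all
the other terms is at most $C^r\Lambda e^{-cr\Lambda}$ times the sum of the
positive terms \eqref{eq:lead}. This factor is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Weng's zeta function equals $Z_p/b$ up to a factor without zeros or poles. The
polynomial $b$ has $2\ell$ zeros, all off the critical line, and $Z_p$ has
$2\ell-2$ zeros off the line. This proves the first assertion. If $G/P$ is a
projective space, then $\ell=1$, and there are no zeros off the line.

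Suppose that $G/P$ is not a projective space. Since $\Omega(\rho)$ is a positive
multiple of $\mu(\Delta)$, Lemma \ref{lm:pos} and \eqref{eq:equiv} show that
$u=\pm c_p/2$ are poles. If $\nu_p\ge2$, take $s=-1$. If $\nu_p=1$, then
$\alpha_*$ exists, and we take $s=-j$, where $p=a_1,\dots,a_j$ is the path ending
at $\alpha_*$. In either case, $b(u)=0$ by Lemma \ref{lm:b}. On the other hand,
$Z_p(u)\ne0$ by \eqref{eq:equiv}, \eqref{eq:conj} and Lemmas \ref{lm:two} and
\ref{lm:three}. So $\pm u$ are poles. They differ from $\pm c_p/2$, because the
weights $\pi_a$ are singular, while $\rho_p\pm\frac12c_p\lambda_p$ are regular.
Hence there are at least four poles, and so at least two zeros off the critical
line.
\end{proof}

\end{document}
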